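# A short proof of the Allison–Berman–Faulkner–Pianzola correspondence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Correspondence Theorem of Allison, Berman, Faulkner and Pianzola describes graded-central-simple algebras with split centroid as loop algebras of central simple algebras. We give a short, self-contained proof for arbitrary fields, abelian grading groups and algebras. It rests on one observation: $A\otimes k[\Lambda]$ is the direct sum of the shifts of the loop algebra of $A$, and the hypotheses on the loop algebra make these shifts pairwise non-isomorphic simple modules.

## 1. The theorem

Let $k$ be any field. Algebras are over $k$ and need not be associative, unital or finite dimensional. The *centroid* $C(B)$ of an algebra $B$ consists of the linear maps $c:B\to B$ such that $c(xy)=c(x)y=xc(y)$ for all $x,y$.

An algebra $B$ is *simple* if $BB\ne0$ and its only ideals are $0$ and $B$. It is *central* if $C(B)=k$. A graded algebra $B$ is *graded-simple* if $BB\neq0$ and its only graded ideals are $0$ and $B$. We write $C(B)^\lambda$ for the space of centroid elements that raise degrees by $\lambda$. Between graded algebras, $\cong$ means degree-preserving isomorphism.

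Fix an epimorphism of abelian groups $\Lambda\to\bar\Lambda$, $\lambda\mapsto\bar\lambda$, with kernel $\Gamma$, and a set-theoretic section $\xi:\bar\Lambda\to\Lambda$. The group algebra $k[\Lambda]$ has basis $\{z^\lambda\}$, and we abbreviate $a\otimes z^\lambda$ to $az^\lambda$. The following definitions are those of [1].

* The *loop algebra* of a $\bar\Lambda$-graded algebra $A$ is the $\Lambda$-graded algebra
$$L(A)=\bigoplus_{\lambda\in\Lambda}A^{\bar\lambda}z^\lambda\ \subseteq\ A\otimes k[\Lambda].$$

* $\mathfrak A$ is the class of $\bar\Lambda$-graded algebras that are central and simple as ungraded algebras.

* $\mathfrak B$ is the class of graded-simple $\Lambda$-graded algebras $B$ for which there is an algebra isomorphism $k[\Gamma]\to C(B)$ taking each $z^\gamma$ into $C(B)^\gamma$. These are the graded-central-simple algebras with split centroid and central grading group $\Gamma$. They satisfy $C(B)^0=k$, and $C(B)^\lambda=0$ for $\lambda\notin\Gamma$.

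* A $\bar\Lambda$-graded algebra $A$ is a *central image* of $B$ if there are a nonzero surjective algebra homomorphism $\varphi:B\to A$ and a unital algebra homomorphism $\rho:C(B)\to k$ such that
$$\varphi(B^\lambda)\subseteq A^{\bar\lambda},\qquad \varphi(cx)=\rho(c)\varphi(x)\qquad(\lambda\in\Lambda,\ c\in C(B),\ x\in B).$$

* For $\chi\in\operatorname{Hom}(\Gamma,k^\times)$, the *twist* $A_\chi$ is the graded space $A$ with the product
$$a\cdot_\chi b=\chi\big(\xi(\alpha)+\xi(\beta)-\xi(\alpha+\beta)\big)\,ab\qquad(a\in A^\alpha,\ b\in A^\beta).$$
We call $A$ and $A'$ *similar* if $A'\cong A_\chi$ for some $\chi$.

**Theorem 1** (Correspondence Theorem, [1, Theorem 7.1.1]).

(i) *If $A\in\mathfrak A$, then $L(A)\in\mathfrak B$.*

(ii) *If $B\in\mathfrak B$, then $B\cong L(A)$ for some $A\in\mathfrak A$. The $\bar\Lambda$-graded algebras $A$ with $L(A)\cong B$ are precisely the central images of $B$.*

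(iii) *For $A,A'\in\mathfrak A$, we have $L(A)\cong L(A')$ if and only if $A$ and $A'$ are similar.*

(iv) *If $A\in\mathfrak A$ and $B\cong L(A)$, then $A$ is finite dimensional if and only if $B$ is a finitely generated $C(B)$-module.*

## 2. Earlier proofs, and what is new

Theorem 1 is due to Allison, Berman, Faulkner and Pianzola [1]. They credit Bahturin, Sehgal and Zaicev [3] with (i) and the existence statement in (ii) for finite groups and finite dimensional algebras over an algebraically closed field of characteristic $0$.

Elduque and Kochetov [8] generalized the theory to modules, using graded centralizers, maximal graded subfields and thin pregradings. Mazorchuk and Zhao [10] gave a character-theoretic proof of an analogue for Lie algebras, finite groups and fields with enough roots of unity. For arbitrary groups they invoke Theorem 1. The extensions to non-split centroids by Bahturin and Kochetov [2] and by Elduque [7] also take it as input. To my knowledge, [1] and [8] are the only earlier treatments that give proofs in full generality.

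The core of the theorem is the equivalence $A\in\mathfrak A\iff L(A)\in\mathfrak B$. In [1] it is deduced from four results:

1. The centroid of a graded-simple algebra is graded (Lemma 4.2.3, quoted from Benkart and Neher [4]).
2. $A$ is graded-simple if and only if $L(A)$ is (Lemma 5.1.1).
3. $C(L(A))\cong L(C(A))$ for every graded-simple $A$ (Lemma 5.1.2).
4. A graded-simple algebra whose centroid is a field is simple (Lemma 4.2.2; compare Jespers [9]). This is proved by constructing centroid elements from a shortest element of an ideal.

**What is new here is the proof.** We obtain both the simplicity and the centrality of $A$ directly from one multiplicity-free module. An ideal of $A$ gives a submodule, which must contain a summand. A centroid element of $A$ gives an endomorphism, which must be scalar on a summand. Neither is assumed homogeneous, so there is no passage from graded properties of $A$ to ungraded ones.

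Results 1 and 4 are therefore not used. The only minimality argument left is the proof of the textbook Lemma 2 below. Of results 2 and 3, only a direct computation for central simple $A$ remains.

We also prove both directions of (iii) by a single calculation, independently of central images. This removes the universal property, the uniqueness theorem and the comparison of central specializations in [1, §6].

The tools are classical. The decomposition of an induced module into shifts is familiar from graded Clifford theory [6, 11]. Encoding a grading by projection operators is the smash product idea of Cohen and Montgomery [5]. The quotient and the comparison map in the proof of (ii) are those of [1]; see also [8, §3].

Sections 3 and 4 contain the entire proof and use no cited result. Section 5 is a supplement that derives the multiloop theorem of [1].

## 3. The multiplicity-free module

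**Lemma 2.** *If $E=\bigoplus_i E_i$ is a direct sum of pairwise non-isomorphic simple modules, then every nonzero submodule $N$ contains some $E_i$.*

*Proof.* Take a minimal finite set $S$ such that $N'=N\cap\bigoplus_{i\in S}E_i\neq0$. For $i\in S$, the projection $N'\to E_i$ is injective by minimality, hence an isomorphism. So $S$ has a single element $i$, and $N'=E_i$. ∎

Let $A$ be any $\bar\Lambda$-graded algebra. Put $L=L(A)$ and $E=A\otimes k[\Lambda]$. The algebra $k[\Lambda]$ acts on $E$ by centroid elements, and $k[\Gamma]$ preserves $L$. The algebra homomorphism $\varepsilon:E\to A$, $az^\lambda\mapsto a$, maps $L$ onto $A$.

The shift $z^\theta L=\bigoplus_\lambda A^{\bar\lambda-\bar\theta}z^\lambda$ depends only on $\bar\theta$; call it $L_{\bar\theta}$. Since $A$ is the direct sum of its homogeneous components,
$$E=\bigoplus_{\alpha\in\bar\Lambda}L_\alpha,\qquad L_0=L.\tag{1}$$

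**Proposition 3.** *If $L\in\mathfrak B$, then $A\in\mathfrak A$.*

*Proof.* Let $R$ be the unital algebra of operators on $E$ generated by the left and right multiplications by elements of $L$ and by the projections onto the components $Az^\lambda$. Then (1) is a decomposition into $R$-modules. Multiplication by $z^\theta$ commutes with left and right multiplications and shifts degrees by $\theta$. Hence:

* the $R$-submodules of $z^\theta L$ are the spaces $z^\theta J$, with $J$ a graded ideal of $L$;
* if $f:z^\theta L\to z^\tau L$ is $R$-linear, then $z^{-\tau}fz^\theta\in C(L)^{\theta-\tau}$.

Since $L\in\mathfrak B$, it follows that each $L_\alpha$ is simple, that $\operatorname{Hom}_R(L_\alpha,L_\beta)=0$ for $\alpha\neq\beta$, and that $\operatorname{End}_R(L)=k$.

*Simplicity.* We have $AA\neq0$ because $LL\ne0$. If $I$ is a nonzero ideal of $A$, then $I\otimes k[\Lambda]$ is a nonzero $R$-submodule of $E$. By Lemma 2 it contains some $z^\theta L$. Applying $\varepsilon$ gives $I=A$.

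*Centrality.* If $c\in C(A)$, then $c\otimes1$ is an $R$-endomorphism of $E$. It therefore preserves $L$ and acts on $L$ as a scalar. Applying $\varepsilon$ shows that $c$ is that scalar. ∎

**Proposition 4.** *If $A\in\mathfrak A$, then $L$ is graded-simple and $C(L)=k[\Gamma]$, acting by multiplication.*

*Proof.* Let $J$ be a nonzero graded ideal of $L$. It contains a nonzero homogeneous element, so the ideal $\varepsilon(J)$ is nonzero and equals $A$. The subspace $JL$ is graded, and it is $k[\Gamma]$-stable because $z^\gamma(xy)=x(z^\gamma y)$. It therefore has the form $\bigoplus_\lambda V^{\bar\lambda}z^\lambda$, with subspaces $V^\alpha\subseteq A^\alpha$. Now
$$\textstyle\bigoplus_\alpha V^\alpha=\varepsilon(JL)=AA=A,$$
so $L=JL\subseteq J$. Taking $J=L$ also gives $LL=L\neq0$. Thus $L$ is graded-simple.

Let $c\in C(L)$. It commutes with $z^\gamma$ for $\gamma\in\Gamma$, since $L=LL$ and
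$$c(z^\gamma(xy))=(z^\gamma x)c(y)=z^\gamma c(xy).$$
By (1), the rule $c(z^\theta x)=z^\theta c(x)$, for $x\in L$ and $\theta\in\Lambda$, is therefore a well-defined extension of $c$ to a $k[\Lambda]$-linear element of $C(E)$.

For $a\in A=Az^0$, write $c(a)=\sum_\nu c_\nu(a)z^\nu$. Comparing coefficients in $c(ab)=c(a)b=ac(b)$ gives $c_\nu\in C(A)=k$. Evaluating at one nonzero $a$ shows that only finitely many $c_\nu$ are nonzero. So $c$ is multiplication by $\sum_\nu c_\nu z^\nu$.

Finally, take $0\ne az^\lambda\in L$. Its image $\sum_\nu c_\nu az^{\lambda+\nu}$ lies in $L$, which forces $c_\nu=0$ for $\nu\notin\Gamma$. The same element shows that $k[\Gamma]$ acts faithfully on $L$. ∎

## 4. Proof of Theorem 1

**(i)** This is Proposition 4.

**(iv)** Put $W=\bigoplus_\alpha A^\alpha z^{\xi(\alpha)}$. Then
$$L(A)=\bigoplus_{\gamma\in\Gamma}z^\gamma W.\tag{2}$$
So $L(A)$ is a free module over its centroid $k[\Gamma]$, of rank $\dim W=\dim A$.

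**(ii)** Let $B\in\mathfrak B$ and identify $C(B)$ with $k[\Gamma]$. Each $z^\gamma$ maps $B^\lambda$ bijectively onto $B^{\lambda+\gamma}$.

*A central image exists.* Let $\mathfrak m$ be the kernel of the augmentation $k[\Gamma]\to k$, $z^\gamma\mapsto1$. With $V=\bigoplus_\alpha B^{\xi(\alpha)}$ we have $B=\bigoplus_\gamma z^\gamma V$. So $B/\mathfrak mB$ is isomorphic to $V$ as a vector space, and is nonzero. The ideal $\mathfrak mB$ is spanned by the elements $z^\gamma x-x$ with $x$ homogeneous, so it is graded for the induced $\bar\Lambda$-grading of $B$. Hence $B/\mathfrak mB$ is a central image.

*If $A$ is a central image, then $B\cong L(A)$.* Let $\varphi$ and $\rho$ be as in the definition. The rule $x\mapsto\varphi(x)z^\lambda$, for $x\in B^\lambda$, defines a nonzero graded homomorphism $B\to L(A)$. It is injective because $B$ is graded-simple. It is surjective because
$$A^{\bar\lambda}=\sum_{\gamma\in\Gamma}\varphi(z^\gamma B^\lambda)=\sum_{\gamma\in\Gamma}\rho(z^\gamma)\varphi(B^\lambda)=\varphi(B^\lambda).$$

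*If $B\cong L(A)$, then $A$ lies in $\mathfrak A$ and is a central image.* Proposition 3 gives $A\in\mathfrak A$, and then Proposition 4 gives $C(L(A))=k[\Gamma]$. So $\varepsilon$ and the augmentation exhibit $A$ as a central image of $L(A)$, hence of $B$.

**(iii)** For $\chi\in\operatorname{Hom}(\Gamma,k^\times)$, call a linear map $f:L(A)\to L(A')$ *$\chi$-linear* if $fz^\gamma=\chi(\gamma)z^\gamma f$ for all $\gamma\in\Gamma$. Every graded algebra isomorphism $f$ is $\chi$-linear for some $\chi$. Indeed, $fz^\gamma f^{-1}$ is a nonzero element of $C(L(A'))^\gamma=kz^\gamma$, and it depends multiplicatively on $\gamma$.

Fix $\chi$. By (2), the graded $\chi$-linear bijections $f$ correspond one-to-one to the graded linear bijections $\eta:A\to A'$, through
$$f(az^{\xi(\alpha)+\gamma})=\chi(\gamma)\,\eta(a)\,z^{\xi(\alpha)+\gamma}\qquad(a\in A^\alpha,\ \gamma\in\Gamma).$$
For $x=az^{\xi(\alpha)}$ and $y=bz^{\xi(\beta)}$, with $a\in A^\alpha$ and $b\in A^\beta$, this gives
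$$f(xy)=\eta(a\cdot_\chi b)\,z^{\xi(\alpha)+\xi(\beta)},\qquad f(x)f(y)=\eta(a)\eta(b)\,z^{\xi(\alpha)+\xi(\beta)}.$$
Multiplying $x$ or $y$ by $z^\gamma$ multiplies both expressions by $\chi(\gamma)z^\gamma$. So $f$ is an algebra isomorphism if and only if $\eta$ is an algebra isomorphism $A_\chi\to A'$. This proves both directions. ∎

By (iii), similarity is an equivalence relation on $\mathfrak A$ and does not depend on $\xi$. Neither fact had to be checked in advance.

## 5. Supplement: multiloop algebras

For completeness we derive the Realization Theorem, the main application in [1]. The derivation follows the outline given there.

Let $k$ be algebraically closed of characteristic $0$. A compatible choice of primitive roots of unity $\zeta_m$ gives a homomorphism $\zeta:\mathbb Q\to k^\times$, $r/m\mapsto\zeta_m^r$, with kernel $\mathbb Z$.

Let $A$ be central simple, and let $\mathbf m=(m_1,\dots,m_n)$ consist of positive integers. Let $\sigma=(\sigma_1,\dots,\sigma_n)$ consist of commuting automorphisms of $A$ with $\sigma_i^{m_i}=1$. Put $D=\operatorname{diag}(m_1,\dots,m_n)$. For column vectors $t\in\mathbb Q^n$, let
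$$A[\sigma,t]=\{a\in A:\sigma_ia=\zeta(t_i)a\text{ for all }i\}.$$
The *multiloop algebra* is
$$M_{\mathbf m}(A,\sigma)=\bigoplus_{\lambda\in\mathbb Z^n}A[\sigma,D^{-1}\lambda]\,z^\lambda.$$
Through their eigenspaces, such tuples $\sigma$ correspond bijectively to the $\mathbb Z^n/D\mathbb Z^n$-gradings of $A$. Thus $M_{\mathbf m}(A,\sigma)=L(A)$, with $\Gamma=D\mathbb Z^n$.

For $P=(p_{ij})\in GL_n(\mathbb Z)$, put $\sigma^P_j=\prod_i\sigma_i^{p_{ij}}$. Given a second tuple $\mathbf m'$ with diagonal matrix $D'$, call $P$ *admissible* if $Q_P=D'P^{\mathsf T}D^{-1}$ lies in $GL_n(\mathbb Z)$. Write $\simeq_{\rm ig}$ for graded isomorphism up to an isomorphism of the grading groups.

**Theorem 5** ([1, Theorem 8.3.2]).

(a) *Let $B$ be graded by a free abelian group $\Lambda$ of rank $n$. Then $B\simeq_{\rm ig}M_{\mathbf m}(A,\sigma)$ for some data as above if and only if $B$ is graded-simple, $C(B)^0=k$, and $\Gamma(B)=\{\gamma:C(B)^\gamma\ne0\}$ has finite index in $\Lambda$. In that case, $\dim A<\infty$ if and only if $B$ is finitely generated over $C(B)$.*

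(b) *We have $M_{\mathbf m}(A,\sigma)\simeq_{\rm ig}M_{\mathbf m'}(A',\sigma')$ if and only if there are an admissible $P$ and an algebra isomorphism $\varphi:A\to A'$ such that*
$$\sigma'_j=\varphi\,\sigma_j^P\varphi^{-1}\qquad(1\le j\le n).\tag{3}$$
*If the supports of both multiloop algebras generate $\mathbb Z^n$, then (3) forces $P\in GL_n(\mathbb Z)$ to be admissible.*

*Proof.* (a) Necessity and the last sentence follow from Theorem 1(i) and (iv).

For sufficiency, note that $B=BB$ and $cd(xy)=c(x)d(y)=dc(xy)$ for $c,d\in C(B)$. So $C(B)$ is commutative. Its nonzero homogeneous elements are invertible, since their kernels and images are graded ideals.

For $c\in C(B)$ and $x\in B^\lambda$, let $c_\nu(x)$ be the component of $c(x)$ in degree $\lambda+\nu$. Then $c_\nu\in C(B)^\nu$. Each nonzero $c_\nu$ is injective, so evaluation at one nonzero homogeneous $x$ shows that there are only finitely many of them. Hence $C(B)$ is the direct sum of the one-dimensional spaces $C(B)^\gamma$, with $\gamma$ in the subgroup $\Gamma(B)$.

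Choose a basis of $\Lambda$ in which $\Gamma(B)=D\mathbb Z^n$ for a positive diagonal matrix $D$. Choose nonzero centroid elements whose degrees are the columns of $D$. Their Laurent monomials identify $C(B)$ with $k[\Gamma(B)]$. Now apply Theorem 1(ii).

(b) For every $P\in GL_n(\mathbb Z)$,
$$A[\sigma,t]=A[\sigma^P,P^{\mathsf T}t].\tag{4}$$
The inclusion $\subseteq$ is immediate, and the reverse inclusion follows by using $P^{-1}$. If $P$ is admissible, (4) shows that $(\sigma^P_j)^{m'_j}=1$ and that $az^\lambda\mapsto az^{Q_P\lambda}$ maps $M_{\mathbf m}(A,\sigma)$ isomorphically onto $M_{\mathbf m'}(A,\sigma^P)$.

Suppose an isomorphism between the two algebras in (b) changes degrees by $Q\in GL_n(\mathbb Z)$. It matches the supports of the centroids, so $QD\mathbb Z^n=D'\mathbb Z^n$. Thus $Q=Q_P$ for an admissible $P$. It follows that the two algebras are related by $\simeq_{\rm ig}$ exactly when
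$$M_{\mathbf m'}(A,\sigma^P)\cong M_{\mathbf m'}(A',\sigma')\tag{5}$$
for some admissible $P$.

Since $k^\times$ is divisible, each character $\chi$ of $D'\mathbb Z^n$ extends to a character $\psi$ of $\mathbb Z^n$. Then $a\mapsto\psi(\xi(\alpha))a$, for $a\in A^\alpha$, is a graded isomorphism $A_\chi\to A$. By Theorem 1(iii), (5) therefore holds exactly when the gradings defined by $\sigma^P$ and $\sigma'$ are isomorphic. This is condition (3).

Finally, the support of $M_{\mathbf m}(A,\sigma)$ is $\{Dt:A[\sigma,t]\neq0\}$. So (3) and (4) imply that $Q_P$ maps the first support onto the second. If both supports generate $\mathbb Z^n$, then $Q_P\mathbb Z^n=\mathbb Z^n$, and $P$ is admissible. ∎

## References

1. B. Allison, S. Berman, J. Faulkner, A. Pianzola, *Realization of graded-simple algebras as loop algebras*, Forum Math. 20 (2008), 395–432. arXiv:math/0511723.
2. Y. Bahturin, M. Kochetov, *On nonassociative graded-simple algebras over the field of real numbers*, Contemp. Math. 728 (2019), 25–48. arXiv:1807.00057.
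3. Y. Bahturin, S. Sehgal, M. Zaicev, *Group gradings on associative algebras*, J. Algebra 241 (2001), 677–698.
4. G. Benkart, E. Neher, *The centroid of extended affine and root graded Lie algebras*, J. Pure Appl. Algebra 205 (2006), 117–145.
5. M. Cohen, S. Montgomery, *Group-graded rings, smash products, and group actions*, Trans. Amer. Math. Soc. 282 (1984), 237–258.
6. E. C. Dade, *Clifford theory for group-graded rings*, J. Reine Angew. Math. 369 (1986), 40–86.
7. A. Elduque, *Graded-simple algebras and cocycle twisted loop algebras*, Proc. Amer. Math. Soc. 147 (2019). arXiv:1807.01041.
8. A. Elduque, M. Kochetov, *Graded simple modules and loop modules*, Contemp. Math. 688 (2017). arXiv:1601.03008.
9. E. Jespers, *Simple graded rings*, Comm. Algebra 21 (1993), 2437–2444.
10. V. Mazorchuk, K. Zhao, *Graded simple Lie algebras and graded simple representations*, Manuscripta Math. 156 (2018). arXiv:1504.05114.
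11. C. Năstăsescu, F. Van Oystaeyen, *Methods of Graded Rings*, Lecture Notes in Math. 1836, Springer, 2004.
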